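# Weak type (1,1) for diffusion semigroups with nonnegative curvature: the sharp dimensional bound and a log-concave counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the maximal operator and the $\varrho$-variation, $\varrho>2$, of the heat semigroup on an $n$-dimensional manifold with nonnegative Ricci curvature. We prove that both are of weak type $(1,1)$ with a constant $O(\log n)$, and that this order is optimal. It is attained on closed convex hypersurfaces, and also by the Neumann semigroup of convex bodies. For log-concave measures the weak type can fail altogether: there is a smooth potential $V$ in the plane, with $\nabla^2V\ge I$, such that neither operator is of weak type $(1,1)$ for the semigroup generated by $\Delta-\nabla V\cdot\nabla$. In infinite dimension this leads to divergence almost everywhere.

## 1. Introduction

This paper determines how much of the weak type $(1,1)$ theory of the heat and Ornstein–Uhlenbeck semigroups follows from a lower curvature bound.

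Let $(\mathcal H_t)_{t>0}$ be a symmetric Markov semigroup on a measure space $(X,\mu)$. Its maximal operator is $\mathcal H_*f=\sup_{t>0}|\mathcal H_tf|$. For $1\le\varrho<\infty$, its variation on a set of times $S$ is
$$
\|\mathcal H_tf(x)\|_{v(\varrho),S}=\sup\Big(\sum_i|\mathcal H_{t_i}f(x)-\mathcal H_{t_{i-1}}f(x)|^\varrho\Big)^{1/\varrho},
$$
where $(t_i)$ runs over the finite increasing sequences in $S$. For $1<p<\infty$ and $\varrho>2$, both operators are bounded on $L^p(\mu)$, with norms independent of the semigroup. This is due to Stein [19] and to Jones and Reinhold [5]; see Le Merdy and Xu [7] for nonsymmetric semigroups. Ornstein's example [12] shows that nothing so general can be expected for $p=1$.

The endpoint has therefore been studied one semigroup at a time. For the Ornstein–Uhlenbeck semigroup, the maximal operator is of weak type $(1,1)$ by work of Muckenhoupt [11] and Sjögren [17]. Casarino, Ciatti and Sjögren extended this to general linear drifts [1], and then to the variation [2]. Their arguments rest on the explicit Mehler kernel, and the constants depend on the dimension.

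The dependence on the dimension is a problem that goes back to Stein and Strömberg [20]. For the heat maximal operator in $\mathbb R^n$, Spector and Stockdale [18] recently improved the bound $O(\sqrt n)$ to $O(\log n)$. Wang, Yu, Zhang, Zhang and Zhao [23] then obtained $O(\log\log n)$. They also showed that a bound independent of $n$ is equivalent to the Stein–Strömberg conjecture for Euclidean balls, and to the weak type $(1,1)$ of the Ornstein–Uhlenbeck maximal operator in infinite dimension.

Many dimension-free properties of these two semigroups extend to manifolds with nonnegative Ricci curvature and to log-concave measures. For the Riesz transform, the obstacle method of [13] even gives the weak type $(1,1)$ with constant $2$ on complete manifolds without curvature assumptions [3]. It is natural to ask whether maximal and variational inequalities behave in the same way. We show that they do not, and we find the exact loss.

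Call a connected Riemannian manifold *admissible* if its Ricci curvature is nonnegative and it is either complete without boundary, or compact with smooth convex boundary. In the second case we impose Neumann conditions. The measure $\mu$ is the volume, and $\mathcal H_t=e^{t\Delta}$.

**Theorem 1.1.** (a) *Let $\varrho>2$. On every admissible manifold of dimension $n\ge2$,*
$$
\mu\big\{\mathcal H_*f+\|\mathcal H_tf\|_{v(\varrho),\mathbb R_+}>\alpha\big\}\le \frac{C_\varrho\log n}{\alpha}\,\|f\|_1,\qquad\alpha>0,\ f\in L^1(\mu),
$$
*where $C_\varrho$ depends only on $\varrho$.*

(b) *For every sufficiently large $n$ there is a smooth closed hypersurface in $\mathbb R^{n+1}$ with positive sectional curvature, on which the weak type $(1,1)$ constant of $\mathcal H_*$ is at least $c\log n$. Here $c>0$ is absolute. The same holds for some smooth convex body in $\mathbb R^n$. In both cases the lower bound also holds for the $\varrho$-variation, for every $\varrho\ge1$.*

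Thus the order $\log n$ of [18] is exactly the right one under nonnegative curvature. In view of [23], Euclidean space is strictly better than its curvature class. For comparison, the Li–Yau inequality [9] combined with the maximal ergodic theorem gives $O(n)$ for $\mathcal H_*$. We know of no earlier lower bound in this class that grows with $n$.

Next, let $V$ be a smooth convex function on $\mathbb R^n$. The operator $\Delta-\nabla V\cdot\nabla$ generates a symmetric Markov semigroup with respect to $d\mu=e^{-V}dx$. The choice $V(x)=|x|^2/2$ gives the Ornstein–Uhlenbeck semigroup.

**Theorem 1.2.** *For each $n\ge2$ there is a $V\in C^\infty(\mathbb R^n)$ with $\nabla^2V\ge I$ such that $f\mapsto\sup_{0<t\le1}|\mathcal H_tf|$ is not of weak type $(1,1)$ with respect to $e^{-V}dx$. Neither is $f\mapsto\|\mathcal H_tf\|_{v(\varrho),(0,1]}$, for any $\varrho\ge1$.*

The Gaussian theorems of [1, 2, 17] therefore do not extend to measures that are more log-concave than the Gaussian. For the maximal operator, dimension two is the lowest possible; see Remark 7.1.

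**Theorem 1.3.** *There are probability measures $\mu_k=e^{-V_k}dx$ on $\mathbb R^2$, with $V_k$ smooth and $\nabla^2V_k\ge I$, having the following property. For the product semigroup on $\big((\mathbb R^2)^{\mathbb N},\bigotimes_k\mu_k\big)$ there exist $0\le f\in L^1$ and a sequence $t_l\to0$ such that $\limsup_l\mathcal H_{t_l}f=\infty$ almost everywhere.*

Our examples have very large curvature in some directions. They do not decide the dimension-free problem for Lebesgue or Gaussian measure.

To prove the upper bound, we use the Li–Yau inequality to pass to a grid with $n$ times in each dyadic interval. On the grid we truncate the solution at a fixed height, and follow separately the mass that crosses this height in each step. This is a parabolic relative of Gundy's decomposition [4] and of the obstacle decomposition in [18]. The argument needs no formula for the heat kernel.

The lower bounds borrow from Ornstein [12], and from Tao's adaptation to free groups [21], the idea of releasing mass after prescribed delays. In those papers the dynamics can be designed freely. Our task is to produce the delays with a single convex potential, and we do it by focusing. Mass slides down a steep cone towards a thin convex set, and the convergence of the flow lines removes the noise collected on the way. The passage from a weight to a manifold with thin fibres is a familiar one; see Lott [10].

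### 1.1. Structure of the paper

Sections 2 and 3 contain the facts we need about the semigroups and the variation. The variation on the grid is estimated in Section 4, and the variation between grid points in Section 5, which completes the proof of Theorem 1.1(a). In Section 6 we analyse a planar model. All the counterexamples are derived from it in Section 7.

### 1.2. Notation

Functions are real-valued. We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ when $a\lesssim b\lesssim a$. In Sections 3–5 the constants may depend on $\varrho$ only, and in Sections 6 and 7 they are absolute. A dot denotes differentiation in $t$, and $B(w,r)$ is the open disc with centre $w$ and radius $r$.

## 2. The semigroups

In both settings $\mathcal H_t$ has a positive symmetric kernel $K_t$ with respect to $\mu$. It satisfies $\mathcal H_t1=1$ and preserves integrals. By the spectral theorem,
$$
\|\partial_t^k\mathcal H_t\|_{2\to2}\lesssim t^{-k},\qquad k=1,2. \tag{2.1}
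$$

On an admissible manifold of dimension $n$, each function $K_t(x,\cdot)$ is bounded. If $f\ge0$ is not zero, $u=\mathcal H_tf$ satisfies the Li–Yau inequality [9]
$$
\frac{|\nabla u|^2}{u}\le\dot u+\frac{n}{2t}\,u. \tag{2.2}
$$
In particular, $t^{n/2}u(t,x)$ is nondecreasing in $t$.

For a smooth convex potential $V$ we have instead F.-Y. Wang's Harnack inequality [22]:
$$
\big(\mathcal H_sg(w)\big)^2\le e^{|w-w'|^2/2s}\,\mathcal H_s(g^2)(w'),\qquad g\ge0. \tag{2.3}
$$
The associated diffusion solves $dX_t=-\nabla V(X_t)\,dt+\sqrt2\,d\beta_t$, where $\beta$ is a Brownian motion.

We denote by $\mathcal H_t^{\mathcal B}$ the semigroup killed on leaving an open set $\mathcal B$. Then $0\le\mathcal H_t^{\mathcal B}f\le\mathcal H_tf$ for $f\ge0$.

## 3. The variation seminorm

Fix $\varrho>2$. It is convenient to use the norm
$$
[\phi]_S=\sup_S|\phi|+\|\phi\|_{v(\varrho),S}.
$$
Suppose that $S$ is cut by disjoint intervals into pieces $S_j$. Then
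$$
[\phi]_S\le4\Big(\sum_j[\phi]_{S_j}^p\Big)^{1/p},\qquad1\le p\le\varrho. \tag{3.1}
$$
Indeed, an increment between different pieces is bounded by the sum of the suprema on these pieces, and an increasing sequence enters and leaves each piece at most once. If $J$ is an interval and $t_0\in J$, then
$$
[\phi]_J\le|\phi(t_0)|+2\int_J|\dot\phi|\,dt. \tag{3.2}
$$

Set $\mathcal Vg=[\mathcal H_tg]_{[0,\infty)}$. We need the $L^p$ estimate of [5] with its rate of growth near $p=1$.

**Lemma 3.1.** *For $1<p\le3/2$ and for $p=2$, one has $\|\mathcal Vg\|_p\lesssim(p-1)^{-1}\|g\|_p$.*

*Proof.* Let $(X_k)$ be the Markov chain with transition operator $\mathcal H_h$ and initial measure $\mu$. As in Rota's theorem [15], $M_k=\mathcal H_{kh}g(X_k)$ is a reverse martingale, and
$$
\mathbb E(M_k\mid X_0)=\mathcal H_{2kh}g(X_0).
$$
For martingales, the maximal function and the $\varrho$-variation are of weak type $(1,1)$ and of strong type $(2,2)$, by Doob's and Lépingle's inequalities [8, 14]. Marcinkiewicz interpolation gives the stated bound for $[M_k]_{k\ge0}$. By Jensen's inequality, the bound passes to $[\mathcal H_{2kh}g]_{k\ge0}$. Finally let $h=2^{-l}\to0$. ∎

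### 3.1. Simplifications

In Theorem 1.1(a) we may take $f\ge0$ and fix the value of $\alpha$. Convergence of $f$ in $L^1$ implies convergence of $\mathcal H_tf(x)$ for all $t>0$ and $x$. So Fatou's lemma allows us to assume that $f$ is smooth, with compact support in the interior.

The norm over $\mathbb R_+$ is the increasing limit of the norms over $[2^{-l},\infty)$, and admissibility is preserved when the metric is scaled. With $u(t)=\mathcal H_tf$, it thus suffices to prove that
$$
\mu\big\{[u]_{[1,\infty)}>2\big\}\lesssim\log n\,\|f\|_1. \tag{3.3}
$$

## 4. The variation on a grid

Let $s_j=2^j$ and $I_j=[s_j,s_{j+1})$ for $j\ge0$, and define
$$
\mathcal G=\{s_j(1+i/n):\ j\ge0,\ 0\le i<n\}.
$$
No curvature assumption is used in this section.

**Proposition 4.1.** *One has $\mu\{[u]_{\mathcal G}\ge1\}\lesssim\log n\,\|f\|_1$.*

Put $v(t)=\min(u(t),1)$ and $b(t)=\int(u(t)-1)_+\,d\mu$. For $s<t$, set
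$$
F(s,t)=v(t)-\mathcal H_{t-s}v(s)=\mathcal H_{t-s}(u(s)-1)_+-(u(t)-1)_+.
$$
Since $\mathcal H_{t-s}v(s)\le\min(u(t),1)$, we have
$$
0\le F(s,t)\le1,\qquad\int F(s,t)\,d\mu=b(s)-b(t). \tag{4.1}
$$
We split $v=v^{\rm old}+v^{\rm new}$, where
$$
v^{\rm old}(t)=\mathcal H_{t-s_j}v(s_j),\qquad t\in I_j.
$$

**Lemma 4.2.** *One has $\int[v^{\rm old}]_{[1,\infty)}^2\,d\mu\lesssim\|f\|_1$.*

*Proof.* By monotone convergence, we may restrict $t$ to $[1,s_{J+1})$ and all indices to $\{0,\dots,J\}$. Let $G_0=v(1)$ and $G_i=F(s_{i-1},s_i)$ for $i\ge1$. From (4.1),
$$
\sum_i\|G_i\|_2^2\le\sum_i\|G_i\|_1\le\|f\|_1,\qquad v^{\rm old}(t)=\sum_{s_i\le t}\mathcal H_{t-s_i}G_i. \tag{4.2}
$$

We first estimate $g=\sum_i\mathcal H_{s_i}G_i$. For $i\le l$, (2.1) gives $\|\mathcal H_{s_l+s_i}-\mathcal H_{s_l-s_i}\|_{2\to2}\lesssim2^{i-l}$. Hence
$$
\|g\|_2^2\le2\sum_{i\le l}\langle\mathcal H_{s_l+s_i}G_i,G_l\rangle
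\le2\sum_l\langle v(s_l),G_l\rangle+C\sum_{i\le l}2^{i-l}\|G_i\|_2\|G_l\|_2\lesssim\|f\|_1,
$$
where we used $v\le1$ and (4.2).

Now write
$$
v^{\rm old}(t)=\mathcal H_tg-\sum_{s_i>t}\mathcal H_{s_i}G_i+\sum_i\varepsilon_i(t),
$$
where
$$
\varepsilon_i(t)=\begin{cases}(\mathcal H_{t-s_i}-\mathcal H_{t+s_i})G_i,&t\ge s_i,\\ (\mathcal H_{s_i}-\mathcal H_{t+s_i})G_i,&t<s_i.\end{cases}
$$
Lemma 3.1 takes care of $\mathcal H_tg$. The middle sum is monotone in $t$ and lies between $0$ and $g$, so its norm is at most $2g$.

For the last sum, we claim that
$$
\big\|[\varepsilon_i]_{I_j}\big\|_2\lesssim2^{-|i-j|}\|G_i\|_2.
$$
When $j=i$, apply Lemma 3.1 to $(I-\mathcal H_{2s_i})G_i$. When $j\ne i$, use (3.2) and the following consequence of (2.1):
$$
\|\varepsilon_i(t)\|_2+s_j\|\dot\varepsilon_i(t)\|_2\lesssim2^{-|i-j|}\|G_i\|_2,\qquad t\in I_j.
$$
The claim and (3.1) with $p=2$ now yield
$$
\int\Big[\sum_i\varepsilon_i\Big]^2d\mu\lesssim\sum_j\Big(\sum_i2^{-|i-j|}\|G_i\|_2\Big)^2\lesssim\|f\|_1.\qquad∎
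$$

**Lemma 4.3.** *If $p=1+(2+\log n)^{-1}$, then $\int[v^{\rm new}]_{\mathcal G}^p\,d\mu\lesssim\log n\,\|f\|_1$.*

*Proof.* For $s\in\mathcal G$ with $s>1$, let $F_s=F(s^-,s)$, where $s^-$ is the preceding grid point. By (4.1),
$$
\sum_s\|F_s\|_p^p\le\sum_s\|F_s\|_1\le\|f\|_1.
$$
For $t\in\mathcal G\cap I_j$, a telescoping sum gives
$$
v^{\rm new}(t)=\sum_{s\in\mathcal G,\ s_j<s\le t}\mathcal H_{t-s}F_s.
$$
As a function of $t$, extended by $0$ for $t<s$, each term has norm at most $2\mathcal VF_s$. Each $I_j$ contains $n$ grid points. Therefore (3.1) and Hölder's inequality imply
$$
[v^{\rm new}]_{\mathcal G}^p\lesssim n^{p-1}\sum_s(\mathcal VF_s)^p.
$$
Integrate and apply Lemma 3.1. The result follows, since $n^{p-1}\le e$ and $(p-1)^{-p}\lesssim\log n$. ∎

*Proof of Proposition 4.1.* At a point where $[v]_{\mathcal G}<1$, the functions $u$ and $v$ agree on $\mathcal G$. The set in question is thus contained in
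$$
\{[v^{\rm old}]_{\mathcal G}\ge1/2\}\cup\{[v^{\rm new}]_{\mathcal G}\ge1/2\}.
$$
Apply Chebyshev's inequality and the two lemmas. ∎

## 5. The variation between the grid points

Curvature enters through the following square function estimate.

**Lemma 5.1.** *One has*
$$
\int_0^\infty\!\!\int\frac{t\,\dot u^2}{(1+u)^{3/2}}\,d\mu\,dt\lesssim n\,\|f\|_1.
$$

*Proof.* Let $\kappa(s)=(1+s)^{-3/2}$, and define $\Theta$ by $\Theta''=\kappa$ and $\Theta(0)=\Theta'(0)=0$. Then $0\le\Theta(s)\le2s$. Put
$$
E(t)=\int\kappa(u)|\nabla u|^2\,d\mu.
$$
By our choice of $f$, the functions $u$, $\dot u$ and $\ddot u$ are bounded and belong to the domain of $\Delta$. This justifies the differentiations and integrations by parts below.

Since $E=-\partial_t\int\Theta(u)\,d\mu$, we have $\int_0^\infty E\,dt\le2\|f\|_1$. Next,
$$
\int\nabla u\cdot\nabla(\kappa(u)\dot u)\,d\mu=-\int\kappa(u)\dot u^2\,d\mu,
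$$
and consequently
$$
\dot E=-2\int\kappa(u)\dot u^2\,d\mu-\int\kappa'(u)\,\dot u\,|\nabla u|^2\,d\mu.
$$
Observe that $0\le-\kappa'(u)\le\frac32\kappa(u)/u$.

Where $\dot u\ge3nu/t$, inequality (2.2) gives $|\nabla u|^2/u\le\frac76\dot u$. There we obtain
$$
-\kappa'(u)\dot u|\nabla u|^2\le\tfrac74\kappa(u)\dot u^2.
$$
At all other points the left-hand side is at most $\frac{9n}{2t}\kappa(u)|\nabla u|^2$. It follows that
$$
\frac14\int\kappa(u)\dot u^2\,d\mu\le-\dot E+\frac{9n}{2t}E.
$$
Multiply by $t$ and integrate over $(0,T)$. Since $-\int_0^Tt\dot E\,dt\le\int_0^TE\,dt$, the right-hand side contributes at most $(9n+2)\|f\|_1$. ∎

*Proof of Theorem 1.1(a).* Let $\Omega=\{[u]_{\mathcal G}<1\}$. The ratio of consecutive grid points is at most $1+1/n$, and $t^{n/2}u$ is nondecreasing. Hence $u(t)\le\sqrt e<2$ on $\Omega$, for every $t\ge1$.

Let $\pi(t)$ be the largest grid point not exceeding $t$. Each interval $J$ between consecutive grid points satisfies $\int_Jdt/t\le1/n$. Using (3.1), (3.2) and the Cauchy–Schwarz inequality, we get
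$$
[u-u\circ\pi]_{[1,\infty)}^2\lesssim\sum_J\Big(\int_J|\dot u|\,dt\Big)^2\le\frac1n\int_1^\infty t\,\dot u^2\,dt.
$$
By Lemma 5.1, the integral of the last expression over $\Omega$ is at most $C\|f\|_1$. Since $[u\circ\pi]_{[1,\infty)}=[u]_{\mathcal G}<1$ on $\Omega$, Chebyshev's inequality and Proposition 4.1 give (3.3). ∎

## 6. A planar model

We begin with the plan. Let $D$ be a large integer. For $\sigma\in\{0,1\}^D$, set
$$
x_\sigma=2+\sum_{j=1}^D\sigma_j2^{-j},\qquad t_\sigma=1+\sum_{j=1}^D\sigma_j4^{-j}.
$$
Imagine that, for each $\sigma$, a mass $2^{-D}$ is placed on the line at the point $x_\sigma$ at time $t_\sigma$, and then diffuses. The total mass is $1$. However, at $(x_\sigma,t_\sigma)$ every digit $\sigma_j=1$ contributes a fixed amount to the density, which is therefore of order $D$ for most $\sigma$.

We shall replace the line by a thin convex set, and arrange that the masses arrive there at the right places and times. It is essential that the parameters grow only exponentially in $D$.

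### 6.1. The potential

Let
$$
\delta=2^{-D},\qquad R=16\,\delta^{-1},\qquad A=\delta^{-5}.
$$
Fix a smooth convex function $\omega$ with $\omega(s)=0$ for $s\le0$ and $\omega(s)=s-\frac12$ for $s\ge1$. For $w=(x,z)\in\mathbb R^2$, define
$$
r(w)=\Big(\big(\omega(x)+\tfrac12\big)^2+(z+R)^2\Big)^{1/2},
$$
$$
V_0(w)=A\delta\,\Big[\omega\Big(\frac{r(w)-R-\delta}{\delta}\Big)+\omega\Big(-\frac z\delta\Big)\Big].
$$
The function $r$ is smooth, convex, $1$-Lipschitz and nondecreasing in $x$. So $V_0$ is smooth and convex, and
$$
|\nabla V_0|\le2A,\qquad\partial_xV_0\ge0. \tag{6.1}
$$
Since $16+(R+\delta/2)^2\le(R+\delta)^2$, the function $V_0$ vanishes on $[0,4]\times[0,\delta/2]$. Moreover, $r\ge z+R$ implies $V_0\ge A(|z|-2\delta)_+$. Thus
$$
\int_{\mathbb R}e^{-V_0(x,z)}\,dz\le6\delta,\qquad x\in\mathbb R. \tag{6.2}
$$

Let $\Phi_t$ be the flow of $-\nabla V_0$. By convexity, each $\Phi_t$ with $t\ge0$ is $1$-Lipschitz, and the zeros of $V_0$ are fixed points.

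In the region $\{x\ge1,\ z\ge0\}$ we have $r(w)=|w-o|$, where $o=(0,-R)$. Let $\Gamma$ be the upper arc of the circle $|w-o|=R+\delta$ lying over $1\le x\le4$. Its points satisfy $\delta/2\le z\le\delta$. For $a\in\Gamma$, let $\nu(a)$ be the outer unit normal. The flow is radial above $\Gamma$: for $s\ge0$,
$$
\Phi_t(a+s\nu(a))=a+s(t)\nu(a),\qquad
\begin{cases}s(t)=s-At&\text{if }s-At\ge\delta,\\ 0\le s(t)\le\delta&\text{otherwise.}\end{cases} \tag{6.3}
$$

Set $\mathcal B=B(0,10A)$. The result of this section is the following.

**Proposition 6.1.** *Let $D$ exceed an absolute constant $D_0$. Suppose that $V$ is smooth and convex on $\mathbb R^2$, that $V(0)=0$, and that*
$$
|\nabla V-\nabla V_0|\le2\quad\text{in }\mathcal B. \tag{6.4}
$$
*Let $d\mu=e^{-V}dw$. Then there is a bounded $f\ge0$, supported in $\mathcal B$, such that*
$$
\|f\|_1=\delta\qquad\text{and}\qquad\mu\Big\{\max_\sigma\mathcal H^{\mathcal B}_{t_\sigma}f>cD\Big\}\ge c\,\delta.
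$$

For the rest of the section, $V$ is as in the proposition. Let $X_t$ be its diffusion and $\theta$ the exit time from $\mathcal B$. Note that $|V(w)-V_0(w)|\le2|w|$ in $\mathcal B$.

### 6.2. Comparison with the flow

**Lemma 6.2.** *There is an absolute constant $C_0$ such that, for $|w|\le3A$ and $0<t\le2$,*
$$
\mathbb P_w(\theta\le2)\lesssim A^{-2},\qquad\mathbb P_w\big(|X_t-\Phi_t(w)|<C_0\sqrt t\,\big)\ge\tfrac34.
$$

*Proof.* Before time $\theta$ the drift has size at most $2A+2$. So $\theta\le2$ forces $\sqrt2\max_{t\le2}|\beta_t|\ge A$, and the first estimate follows from Doob's inequality.

Let $Y_t=X_t-\Phi_t(w)$. The convexity of $V_0$ and (6.4) show that, for $t<\theta$,
$$
-2Y_t\cdot\big(\nabla V(X_t)-\nabla V_0(\Phi_t(w))\big)\le4|Y_t|\le2+2|Y_t|^2.
$$
By Itô's formula, $h(t)=\mathbb E|Y_{t\wedge\theta}|^2$ satisfies $h(t)\le\int_0^t(6+2h(s))\,ds$. Hence $h(t)\lesssim t$ for $t\le2$. Chebyshev's inequality and the first estimate complete the proof. ∎

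### 6.3. A lower bound for the kernel

Near the zero set of $V_0$, the kernel is at least as large as a one-dimensional heat kernel spread over the width $\delta$.

**Lemma 6.3.** *For $w\in[2,3]\times[0,\delta/2]$, $w'\in\mathbb R^2$ and $0<s\le1$,*
$$
K_{2s}(w',w)\gtrsim\frac1{\delta\sqrt s}\,e^{-|w-w'|^2/2s}.
$$

*Proof.* Let $U=B(w,C_0\sqrt s)$. Since $\Phi_s(w)=w$, Lemma 6.2 gives $\int_UK_s(w,\cdot)\,d\mu\ge3/4$. From (6.2) we get $\mu(U)\lesssim\delta\sqrt s$. Apply (2.3) with $g=K_s(w,\cdot)^{1/2}$, and then Hölder's inequality:
$$
e^{|w-w'|^2/2s}K_{2s}(w',w)\ge\Big(\int K_s(w,\cdot)^{3/2}\,d\mu\Big)^2\ge\frac1{\mu(U)}\Big(\int_UK_s(w,\cdot)\,d\mu\Big)^3.\qquad∎
$$

### 6.4. Focusing

Let $a_\sigma$ be the point of $\Gamma$ with abscissa $x_\sigma$, and set
$$
w_\sigma=a_\sigma+A(t_\sigma-\delta^2)\,\nu(a_\sigma),\qquad B_\sigma=B(w_\sigma,1).
$$
Since $t_\sigma\le4/3$, we have $B_\sigma\subset B(0,2A)$.

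The next lemma is the central step. Although the diffusion runs for a time of order $1$, its final position is known to within $O(\delta)$.

**Lemma 6.4.** *For all $w\in B_\sigma$, one has $\mathbb P_w\big(|X_{t_\sigma}-a_\sigma|\le C\delta\big)\ge1/2$.*

*Proof.* Let $t=t_\sigma-2\delta^2$. By (6.3), $\Phi_t(w_\sigma)$ is the point
$$
w^*=a_\sigma+\delta^{-3}\nu(a_\sigma).
$$
Lemma 6.2 and the Lipschitz property of $\Phi_t$ show that $|X_t-w^*|\le C_1$ with probability at least $3/4$. Here $C_1=1+\sqrt2\,C_0$.

Consider any $w'$ with $|w'-w^*|\le C_1$. Let $a'$ be its radial projection, from $o$, onto the circle containing $\Gamma$. Since $|w^*-o|\ge\delta^{-3}$,
$$
|a'-a_\sigma|\le\frac{2(R+\delta)\,C_1}{|w^*-o|}\le34\,C_1\delta^2\le\delta.
$$
In particular $a'\in\Gamma$. Further, $w'=a'+s\nu(a')$ with $|s-\delta^{-3}|\le C_1$, so that $0\le s\le2A\delta^2$. Now (6.3) yields
$$
|\Phi_{2\delta^2}(w')-a_\sigma|\le2\delta.
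$$
By Lemma 6.2, the diffusion started at $w'$ is within $\sqrt2\,C_0\delta$ of $\Phi_{2\delta^2}(w')$ at time $2\delta^2$, with probability at least $3/4$. The Markov property gives the assertion, with probability $9/16$. ∎

### 6.5. End of the proof of Proposition 6.1

Define
$$
f=\sum_{\tau\in\{0,1\}^D}\frac{\delta^2}{\mu(B_\tau)}\,\mathbf 1_{B_\tau},\qquad Q_\sigma=[x_\sigma,x_\sigma+\delta)\times[0,\delta/2].
$$
Then $\|f\|_1=\delta$. The rectangles $Q_\sigma$ are disjoint, and $\mu(Q_\sigma)\simeq\delta^2$. Let $\mathbb E_\tau$ refer to the diffusion whose initial law is the normalized restriction of $\mu$ to $B_\tau$. Since the kernel is symmetric,
$$
\mathcal H_{t_\sigma}f(w)=\delta^2\sum_\tau\mathbb E_\tau K_{t_\sigma}(X_0,w). \tag{6.5}
$$

Fix $w\in Q_\sigma$ and an index $j$ with $\sigma_j=1$. Consider the $2^{D-j}$ sequences $\tau$ that agree with $\sigma$ before position $j$ and have $\tau_j=0$. For each of them,
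$$
\tfrac23\,4^{-j}\le t_\sigma-t_\tau\le\tfrac43\,4^{-j},\qquad|a_\tau-w|\lesssim2^{-j}.
$$
The semigroup property and Lemmas 6.3 and 6.4 give
$$
\mathbb E_\tau K_{t_\sigma}(X_0,w)=\mathbb E_\tau K_{t_\sigma-t_\tau}(X_{t_\tau},w)\gtrsim\frac{2^j}\delta.
$$
These sequences thus contribute at least $c\,\delta^2\,2^{D-j}\,2^j\delta^{-1}=c$ to (6.5). Different values of $j$ involve disjoint sets of sequences. Therefore
$$
\mathcal H_{t_\sigma}f\ge c\sum_j\sigma_j\quad\text{on }Q_\sigma.
$$
For at least half of the $\sigma$, the right-hand side is at least $cD/2$.

It remains to pass to the killed semigroup. By symmetry and Lemma 6.2,
$$
\int\big(\mathcal H_{t_\sigma}f-\mathcal H_{t_\sigma}^{\mathcal B}f\big)\,d\mu=\int f(w)\,\mathbb P_w(\theta\le t_\sigma)\,d\mu(w)\lesssim\delta A^{-2}=\delta^{11}.
$$
The integrand on the left is nonnegative. So, for large $D$, it is at most $1$ on a subset of $Q_\sigma$ of measure at least $\mu(Q_\sigma)/2$. Summing over the good $\sigma$, we obtain the proposition. ∎

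## 7. The counterexamples

Throughout this section, potentials are normalized by subtracting a constant before Proposition 6.1 is applied. Multiplying $\mu$ by a constant does not change a weak type $(1,1)$ norm.

For any set of times $S$ containing $1$,
$$
\sup_{t\in S}|\mathcal H_tf|\le|\mathcal H_1f|+\|\mathcal H_tf\|_{v(\varrho),S},
$$
and $\mathcal H_1$ is a contraction on $L^1$. Hence the assertions about the variation follow from those about the maximal operator.

### 7.1. Proof of Theorem 1.1(b)

Write $n=m+2$. Let $D$ be the largest integer with $400A^3\le m$, where $A=2^{5D}$. Then $D\simeq\log n$, and $D>D_0$ for large $n$. Put
$$
\Psi(w)=V_0(w)+\sqrt{1+|w|^2},\qquad\psi=1-\frac2m\Psi.
$$
The function $\Psi$ tends to infinity at infinity, and its Hessian is positive definite. In $\mathcal B$ we have $\Psi\le32A^2\le m/4$ and $|\nabla\Psi|\le3A$.

Choose a smooth, increasing, convex function $h$ on $\mathbb R$ with $h(s)=-\frac m2\log(1-2s/m)$ for $s\le m/4$, and let $V=h\circ\Psi$. Then $V$ is smooth and convex on $\mathbb R^2$. In $\mathcal B$,
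$$
e^{-V}=\psi^{m/2},\qquad|\nabla V-\nabla\Psi|=|\nabla\Psi|\,\frac{1-\psi}\psi\le\frac{384A^3}m\le1.
$$
So (6.4) holds. Let $f$ be the function given by Proposition 6.1.

*Hypersurfaces.* For $\epsilon>0$, define
$$
M_\epsilon=\Big\{(w,\zeta)\in\mathbb R^2\times\mathbb R^{m+1}:\ \epsilon^{-2}|\zeta|^2+\tfrac2m\Psi(w)=1\Big\}.
$$
This is a compact regular level set of a smooth function with positive definite Hessian. It is thus a closed hypersurface of dimension $n$ with positive sectional curvature.

The part of $M_\epsilon$ lying over $\mathcal B$ is $\mathcal B\times S^m$, with the metric
$$
g_\epsilon+\epsilon^2\psi\,g_{S^m},\qquad g_\epsilon=|dw|^2+\epsilon^2\big(d\sqrt\psi\big)^2.
$$
Its volume projects onto a constant multiple of $d\mu_\epsilon=\psi^{m/2}\sqrt{\det g_\epsilon}\,dw$. Its Dirichlet heat semigroup preserves the functions of $w$ alone. On these it is the semigroup in $L^2(\mathcal B,\mu_\epsilon)$ of the form
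$$
\int_{\mathcal B}|\nabla\phi|_{g_\epsilon}^2\,d\mu_\epsilon,\qquad\phi\in H_0^1(\mathcal B).
$$

As $\epsilon\to0$, the metric $g_\epsilon$ tends to the Euclidean metric and the density of $\mu_\epsilon$ tends to $e^{-V}$, uniformly on $\overline{\mathcal B}$. These semigroups therefore converge strongly in $L^2(\mathcal B)$ to $\mathcal H_t^{\mathcal B}$. Proposition 6.1 involves only finitely many times. Its conclusion thus persists for small $\epsilon$, with smaller absolute constants.

The heat semigroup of $M_\epsilon$ dominates the Dirichlet semigroup. Hence its maximal operator has weak type constant at least $cD\simeq\log n$.

*Convex bodies.* Consider the smooth convex body
$$
\{(w,\zeta)\in\mathbb R^2\times\mathbb R^m:\ |\zeta|^2\le\epsilon^2\psi(w)\},
$$
and kill its Neumann semigroup when $w$ leaves $\mathcal B$. After scaling $\zeta$, we obtain the forms
$$
\int\big(|\nabla_w\phi|^2+\epsilon^{-2}|\nabla_\zeta\phi|^2\big)\,dw\,d\zeta
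$$
on the fixed domain $\{w\in\mathcal B,\ |\zeta|^2<\psi(w)\}$. They are defined on the $H^1$ functions that vanish for $w\in\partial\mathcal B$.

As $\epsilon\downarrow0$, these forms increase to a closed form which is finite only on functions independent of $\zeta$. The fibre over $w$ has volume proportional to $\psi(w)^{m/2}$, so the limit is the form of $\mathcal H_t^{\mathcal B}$. The monotone convergence theorem for forms [16] gives strong convergence of the semigroups on functions of $w$. We conclude as before. ∎

### 7.2. Proof of Theorem 1.2

It suffices to treat $n=2$. In higher dimension, one adds a Gaussian potential in the other variables and uses test functions independent of them.

We shall place a small copy of each model along the positive $x$-axis. Let $A_k$ and $V_{0,k}$ correspond to $D=D_0+k$, and put
$$
U_k(w)=V_{0,k}(w)+x.
$$
By (6.1), $\partial_xU_k\ge1$ and $|\partial_zU_k|\le2A_k$. Also $U_k(0)=0$.

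We construct smooth convex functions $P_k\ge0$ and numbers $L_k$ by induction, starting with $P_0=0$ and $L_0=0$. Given $P_{k-1}$ and $L_{k-1}$, set
$$
L_k=(2A_k+1)(L_{k-1}+1)+1,\qquad b_k=(L_k,0).
$$
Choose $c_k>0$ so that
$$
c_k+\min_{|w|\le10A_k}U_k(w)\ge1+\max_{|w-b_k|\le1}P_{k-1}(w).
$$
Then choose $\epsilon_k>0$ with
$$
\epsilon_k^{-1}\ge\max(10A_k,\ L_k+1,\ c_k+1).
$$
Define
$$
W_k(w)=c_k+U_k\Big(\frac{w-b_k}{\epsilon_k}\Big),\qquad P_k=P_{k-1}+\omega\big(W_k-P_{k-1}+\tfrac12\big).
$$

The map $(a,b)\mapsto a+\omega(b-a+\frac12)$ is smooth, convex and nondecreasing in both variables. It equals $\max(a,b)$ when $|a-b|\ge\frac12$. Hence $P_k$ is smooth and convex, and $P_k\ge P_{k-1}$.

By the choice of $c_k$, we have $P_k=W_k$ on $B(b_k,10A_k\epsilon_k)$. On the other hand, for $|w|\le L_{k-1}+1$,
$$
W_k(w)\le c_k+\frac{x-L_k+2A_k|z|}{\epsilon_k}\le c_k-\frac1{\epsilon_k}\le-1,
$$
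so that $P_k=P_{k-1}$ there. The sequence $(P_k)$ is thus eventually constant on each bounded set. Its limit $P$ is smooth and convex, and $P=W_k$ on $B(b_k,10A_k\epsilon_k)$ for every $k$.

Let $V=P+|w|^2/2$. Then $\nabla^2V\ge I$. For $|w|<10A_k$,
$$
V(b_k+\epsilon_kw)=c_k+V_{0,k}(w)+x+\tfrac12|b_k+\epsilon_kw|^2.
$$
The last two terms each have gradient of size at most $1$, because $\epsilon_k(L_k+1)\le1$. So the rescaled potential satisfies (6.4).

The rescaling multiplies times by $\epsilon_k^2$, and $2\epsilon_k^2\le1$. Proposition 6.1 now shows that the weak type constant of $\sup_{0<t\le1}|\mathcal H_tf|$ is at least $ck$ for every $k$. ∎

### 7.3. Proof of Theorem 1.3

For $D=D_0+k^3$, consider
$$
V(w)=V_0(w)+\sqrt{1+|w|^2}-1+\frac{|w|^2}{20A}.
$$
This potential satisfies (6.4), and $\nabla^2V\ge I/(10A)$. By (6.2) and the vanishing of $V_0$ on $[0,4]\times[0,\delta/2]$, we have $\int e^{-V}dw\simeq\delta$.

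Let $V_k(w)$ be $V(\sqrt{10A}\,w)$, plus the constant that makes $\mu_k=e^{-V_k}dw$ a probability measure. Then $\nabla^2V_k\ge I$. Proposition 6.1 provides a function $f_k\ge0$ and a finite set $\mathcal T_k\subset(0,1/A)$ such that
$$
\|f_k\|_{L^1(\mu_k)}\lesssim1,\qquad\mu_k\Big\{\max_{t\in\mathcal T_k}\mathcal H_t^{(k)}f_k>ck^3\Big\}\ge c.
$$
Here $\mathcal H_t^{(k)}$ is the semigroup of $V_k$.

On the product space, let $f=\sum_kk^{-2}f_k(w_k)$, where $w_k$ is the $k$th coordinate. Then $f$ is integrable, and $\mathcal H_tf\ge k^{-2}\mathcal H_t^{(k)}f_k(w_k)$ for each $k$. The events in the last display are independent. By the Borel–Cantelli lemma, almost every point belongs to infinitely many of them. Any enumeration $(t_l)$ of $\bigcup_k\mathcal T_k$ tends to $0$ and has the required property. ∎

**Remark 7.1.** On the line, $\mathcal H_*$ is of weak type $(1,1)$ for every smooth convex $V$. This follows from a version of Muckenhoupt's argument [11].

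The kernel of a one-dimensional diffusion is totally positive [6]. Since $\mathcal H_t1=1$, it follows that $K_t(x,\cdot)$ is unimodal. Positive definiteness gives $K_t(x,y)\le\max(K_t(x,x),K_t(y,y))$. Hence one of $K_t(x,\cdot)$ and $K_t(y,\cdot)$ is at least $K_t(x,y)$ between $x$ and $y$, and so $K_t(x,y)\,\mu([x,y])\le1$.

Taking $y$ to be a mode, we see that $K_t(x,\cdot)$ has a unimodal majorant with mode $x$ and integral at most $2$. Therefore $\mathcal H_*$ is at most twice the uncentred maximal operator of $\mu$, which is of weak type $(1,1)$.
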